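# The $k$-Point Correlation Functions of Exceptional Points in the Gaussian Orthogonal Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exceptional point of a matrix pencil $H+gV$ is a complex coupling $g$, together with a complex energy $z$, at which two eigenvalues and their eigenvectors coalesce. We take $H$ from the Gaussian Orthogonal Ensemble and calculate all local correlation functions of the exceptional points at the band center, in the limit of large level number. The perturbation $V$ is either a fixed matrix of arbitrary finite rank or a second, independent Gaussian matrix. The correlation functions are ordinary integrals whose dimension does not depend on the level number. For equivalent channels and for the Gaussian perturbation, the density reduces to a single integral. For $M$ equivalent channels, the distribution of the exceptional couplings is elementary and depends on $M$ only through a factor.

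## I. Introduction

The levels of a real symmetric pencil $H+gV$ generically avoid each other for real $g$. They meet at complex values of $g$, where the matrix develops a Jordan block. These exceptional points [1,2] limit the convergence of perturbation theory and govern non-adiabatic transitions. For $V$ of finite rank and imaginary $g$, the pencil is the effective Hamiltonian of an open system, and the exceptional points are the collisions of its resonances.

How the exceptional points of a chaotic system are distributed is an old question. Zirnbauer, Verbaarschot and Weidenmüller [3] studied it for a random perturbation, and Heiss and Sannino [4] related it to avoided crossings. For open systems, Refs. [5,6] connected an accumulation of exceptional points with the segregation of broad and narrow resonances. Later work [7–9] gave exact results, conjectures and numerical data for the mean density in the coupling plane. At fixed coupling, the density of the resonances themselves is known [10,11]. To the best of our knowledge, however, the local correlations between exceptional points have not been calculated for any random matrix ensemble. For open systems, we do not know of a formula even for their density.

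Here we solve this problem at the band center of the Gaussian Orthogonal Ensemble (GOE), for every order $k$. An exceptional point is characterized by a single self-orthogonal eigenvector. If one counts such vectors, the Jacobian contains the *squared* modulus of a spectral determinant. The problem therefore reduces to an averaged product of characteristic polynomials, which has a dual integral of fixed dimension.

Both tools have a history. Splitting off an eigenvector goes back to Edelman, Kostlan and Shub [12]. It was applied to eigenvector non-orthogonality by Fyodorov [13] and to complex symmetric matrices in Ref. [14]. The duality for characteristic polynomials of the GOE is due to Brézin and Hikami [15].

Section II fixes the ensembles and the notation. Section III contains the results and some consequences. We prove them in Section IV and conclude in Section V. Three technical steps are placed in the appendices.

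## II. Exceptional Points and Correlation Functions

Let $H$ be a real symmetric $N\times N$ Gaussian matrix with zero mean and

$$\langle H_{ij}H_{lm}\rangle=\frac1N(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}). \tag{2.1}$$

Its mean level spacing at the band center is $\pi/N$. We consider two perturbations.

* **Finite rank:** $V=v\oplus0$, where $v={\rm diag}(v_1,\dots,v_M)$ is fixed, with real $v_c\ne0$.
* **Full rank:** $V$ is an independent copy of $H$.

We call $(z,g)$ an exceptional point if $z$ is a multiple eigenvalue of $H+gV$. These points come in complex conjugate pairs, so we take ${\rm Im}\,g>0$. Throughout we write

$$y={\rm Im}\,z,\qquad \eta={\rm Im}\,g .$$

Since $H+gV$ is complex symmetric, $z$ is multiple precisely if some $\psi\neq0$ satisfies

$$(H+gV-z)\psi=0,\qquad \psi^T\psi=0 . \tag{2.2}$$

Almost surely, every exceptional point belongs to a single $2\times2$ Jordan block, so that $\psi$ is unique up to a factor (Appendix A).

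The correlation function $R_k^{(N)}$ is the mean density of ordered $k$-tuples of exceptional points with respect to $\prod_i d^2z_i\,d^2g_i$. We put

$$z_{k+i}=\bar z_i,\qquad g_{k+i}=\bar g_i,\qquad i=1,\dots,k,$$

and let Greek indices run from $1$ to $2k$. We work on the open set $\mathcal D_k$ on which the $z_\alpha$ are pairwise different, the $g_\alpha$ are pairwise different, and all $\eta_i>0$. The local correlation functions are

$$R_k(z,g)=\lim_{N\to\infty}\begin{cases}N^{-2k}R_k^{(N)}(z/N,\;g)&\text{for finite rank},\\[2pt] N^{-3k}R_k^{(N)}(z/N,\;g/\sqrt N)&\text{for full rank}.\end{cases} \tag{2.3}$$

We also need quaternion determinants [16]. An $m\times m$ quaternion matrix with complex coefficients is represented by a complex $2m\times2m$ matrix $\mathcal Y$. Let $J$ be the direct sum of $m$ blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The matrix $\mathcal Y$ is self-dual if $J\mathcal Y$ is antisymmetric, and then ${\rm qdet}\,\mathcal Y={\rm Pf}(J\mathcal Y)$. For a symmetric matrix with scalar entries, this is the ordinary determinant.

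Finally, $dQ$ denotes the invariant probability measure on the Hermitian quaternion $2k\times2k$ matrices with $k$ eigenvalues $+1$ and $k$ eigenvalues $-1$.

## III. Correlation Functions, Matrix Integrals and Densities

We collect the arguments in two real $2k\times2k$ matrices. Let

$$b_i=\frac{e_{2i-1}+ie_{2i}}{\sqrt2},\qquad b_{k+i}=\bar b_i,$$

and define $Z$ and $\Gamma$ by

$$Zb_\alpha=z_\alpha b_\alpha,\qquad \Gamma b_\alpha=g_\alpha b_\alpha . \tag{3.1}$$

The main integration variable is a real positive definite $2k\times2k$ matrix $G$ whose diagonal $2\times2$ blocks are unit matrices. The measure $d[G]$ is the Lebesgue measure on its remaining independent entries. For $k=1$, simply $G=1$. For a real symmetric $2k\times2k$ matrix $T$ we set

$$S=GZ-T\Gamma,\qquad \delta(S-S^T)=\prod_{p<q}\delta(S_{pq}-S_{qp}), \tag{3.2}$$

and

$$A_\alpha=G(Z-z_\alpha)+T(g_\alpha-\Gamma)+Gb_\alpha\bar b_\alpha^{\,T}+\bar b_\alpha b_\alpha^TG . \tag{3.3}$$

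The matrices $A_\alpha$ are symmetric when $S$ is. For a real $l\times2k$ matrix $W$ and a real symmetric $l\times l$ matrix $v$, we define

$$\mathcal M_\alpha=\begin{bmatrix}A_\alpha&(g_\alpha-\Gamma)^TW^T\\ W(g_\alpha-\Gamma)&g_\alpha v\end{bmatrix}.$$

Let $P$ be the projector onto the last $l$ coordinates. For $\epsilon=0,1$ we introduce the compact integral

$$F_\epsilon(W,v)=\int dQ\,\exp\Big(i\sum_\alpha z_\alpha Q_{\alpha\alpha}+\frac\epsilon2\sum_{\alpha,\beta}g_\alpha g_\beta|Q_{\alpha\beta}|^2\Big)\,{\rm qdet}\Big(\bigoplus_\alpha\mathcal M_\alpha+iQ\otimes P\Big), \tag{3.4}$$

and the constant

$$d_k=2^{2k^2+k}\binom{2k}{k}\prod_{j=1}^k\frac{(2j)!}{(2j+2k)!}. \tag{3.5}$$

Our main result is the following. *For every $k\geq1$, the limits (2.3) exist, uniformly on compact subsets of $\mathcal D_k$. For finite rank,*

$$\begin{aligned}R_k=\frac{d_k}{\pi^{2k}}\int d[G]\int\frac{d[Y]}{(2\pi)^{kM}}\;&\frac{\delta(S-S^T)}{(\det G)^{2k+1+M/2}}\;\prod_{i=1}^k|b_i^TTb_i|^2\\ &\times\exp\Big(-\frac12{\rm tr}\,G^{-1}\big(Y^TY+\Gamma^TY^Tv^2Y\Gamma\big)\Big)F_0(vY,v),\end{aligned} \tag{3.6}$$

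*where $Y$ runs over the real $M\times2k$ matrices and $T=Y^TvY$. For full rank,*

$$R_k=\frac{d_k}{\pi^{2k}}\int d[G]\,\frac{\exp\big(-\frac12{\rm tr}\,G\Gamma G^{-1}\Gamma^T\big)}{(\det G)^{2k+1}}\Big\langle\delta(S-S^T)\prod_{i=1}^k|b_i^TTb_i|^2\;F_1(G^{1/2},0)\Big\rangle_\tau , \tag{3.7}$$

*where $T=G^{1/2}\tau G^{1/2}$ and $\tau$ is a $2k\times2k$ GOE matrix with off-diagonal variance one.*

The $\delta$ functions are easily resolved. They fix the traces of the diagonal blocks of $T$. They also determine the off-diagonal blocks of $G$ linearly from those of $T$, and conversely.

For $k=1$, formula (3.6) becomes

$$\begin{aligned}R_1(z,g)=\frac1{2\pi^2}&\Big\langle\Big|\sum_cv_c\xi_c^2\Big|^2\delta\Big(y-\eta\sum_cv_c|\xi_c|^2\Big)e^{-|g|^2\sum_cv_c^2|\xi_c|^2}\Big\rangle_\xi\\ &\times\int_{-1}^1(1-\lambda^2)e^{-2y\lambda}\prod_c\big(1+v_c^2|g|^2+2v_c\eta\lambda\big)\,d\lambda ,\end{aligned} \tag{3.8}$$

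with independent complex Gaussians satisfying $\langle|\xi_c|^2\rangle=1$.

For $M$ equivalent channels, $v=1$, the average is elementary. Put $\gamma=(1+|g|^2)/2\eta\ge1$. For imaginary $g$, the number $2/(1+\gamma)$ is the transmission coefficient of the channels. For $y>0$ we find

$$R_1(z,g)=\frac{2^MM}{\pi^2(M+1)!}\,\frac{y^{M+1}}{\eta^2}\int_{-1}^1(1-\lambda^2)(\gamma+\lambda)^Me^{-2y(\gamma+\lambda)}d\lambda . \tag{3.9}$$

Integration along the circles of constant $\gamma$ turns $d^2g/\eta^2$ into $2\pi\,d\gamma$. We also integrate (3.9) over $y$, and over one mean level spacing in ${\rm Re}\,z$. This gives the density of exceptional couplings per level,

$$n(\gamma)=\frac M2\int_{-1}^1\frac{1-\lambda^2}{(\gamma+\lambda)^2}\,d\lambda=M\Big(\gamma\ln\frac{\gamma+1}{\gamma-1}-2\Big). \tag{3.10}$$

Its shape does not depend on the number of channels. It diverges logarithmically at ideal coupling, $\gamma=1$. This is the form which the accumulation discussed in Refs. [5,6] takes for a chaotic spectrum. The integral of (3.10) over $\gamma\geq1$ equals $M$, in accordance with the total number $M(N-M)$ of exceptional points with $\eta>0$.

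Integrating over $\gamma$ instead of $y$, we obtain

$$n(y)=\frac{M}{(M+1)!}\int_{-1}^1d\lambda\,(1-\lambda^2)\int_{2y(1+\lambda)}^\infty s^Me^{-s}ds . \tag{3.11}$$

This density starts at $4M/\big(3(M+1)\big)$ on the real axis and decays as $M(M+2)/4y^2$.

For full rank, the density reads

$$R_1(z,g)=\frac{1}{\pi^2\sqrt{2\pi}\,\eta}\int_{-1}^1(1-\lambda^2)\exp\Big(-\frac12\Big(\frac y\eta+2\eta\lambda\Big)^2\Big)d\lambda . \tag{3.12}$$

For one channel, $M=v=1$, the integrations over $G$ and $Y$ disappear for every $k$. Assume all $y_i>0$, since $R_k$ vanishes otherwise. Let $Y$ be the row formed by the pairs $(\sqrt{2y_i/\eta_i},0)$, and let $G$ be the unique solution of $S=S^T$. If $G$ is positive definite, then

$$R_k=d_k\prod_i\frac{y_i^2}{2\pi^2\eta_i^3}\;\frac{\exp\big(-\frac12YG^{-1}Y^T-\frac12Y\Gamma G^{-1}\Gamma^TY^T\big)\,F_0(Y,1)}{(\det G)^{2k+3/2}\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2}, \tag{3.13}$$

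and otherwise $R_k=0$. In particular, the pair correlation vanishes unless

$$\frac{|g_1-\bar g_2|}{|z_1-\bar z_2|}+\frac{|g_1-g_2|}{|z_1-z_2|}<\sqrt{\frac{\eta_1\eta_2}{y_1y_2}} . \tag{3.14}$$

Thus an exceptional point of a one-channel system excludes all others from an open region of energies and couplings.

## IV. Correlation Functions Expressed as Integrals over Gram Matrices

We first derive an exact formula for finite $N$ which covers both perturbations. We then take the two limits and evaluate the special cases. Throughout, $N$ is larger than a constant depending only on $k$ and $M$.

### A. Finite Level Number

In this subsection, $z$ and $g$ are not scaled.

Let $\psi$ be a unit vector solving (2.2). Then $\psi=(u+iw)/\sqrt2$ with real orthonormal vectors $u,w$. Choose a basis consisting of $\psi$, a real orthonormal basis of the complement of $u$ and $w$, and $\bar\psi$. In this basis $H+gV-z$ is block upper triangular, and its first and last diagonal entries vanish. We denote the determinant of the middle block by $D$.

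Now linearize (2.2) in $\delta z$, $\delta g$ and $\delta\psi$, with $\psi^\dagger\delta\psi=0$. The resulting system is triangular as well.

* The equation $2\psi^T\delta\psi=0$ fixes the $\bar\psi$ component of $\delta\psi$.
* The $\bar\psi$ component of the eigenvalue equation is $\psi^TV\psi\,\delta g$.
* The middle components fix the rest of $\delta\psi$, with determinant $D$.
* The $\psi$ component fixes $\delta z$.

The real Jacobian is therefore

$$4\,|\psi^TV\psi|^2\,|D|^2 . \tag{4.1}$$

The area formula [17] then gives

$$R_k^{(N)}=\int\prod_{i=1}^kd[\psi_i]\,\delta^2(\psi_i^T\psi_i)\,\Big\langle\prod_{i=1}^k4|\psi_i^TV\psi_i|^2|D_i|^2\,\delta^{2N}\big((H+g_iV-z_i)\psi_i\big)\Big\rangle . \tag{4.2}$$

Here $d[\psi]$ is the volume element of complex projective space, of total mass $\pi^{N-1}/(N-1)!$. We check below that the arguments of the $\delta$ functions form a submersion. They thus define a positive measure, which may be integrated in any order.

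For a uniformly distributed unit vector, $\psi^T\psi$ has the planar density $\frac{N-1}{2\pi}(1-|\psi^T\psi|^2)^{(N-3)/2}$. Hence $4\,d[\psi]\,\delta^2(\psi^T\psi)$ equals $2\pi^{N-2}/(N-2)!$ times the uniform probability measure on orthonormal pairs $(u,w)$.

We form the real $N\times2k$ matrix $\Phi=(u_1,w_1,\dots,u_k,w_k)$, so that $\psi_\alpha=\Phi b_\alpha$. By Appendix A, we may assume that $\Phi$ has rank $2k$. For finite rank we may also assume that its range meets the range of $V$ only in zero. Let $P_\perp$ project onto the orthogonal complement of the range of $\Phi$, and put

$$G=\Phi^T\Phi,\quad T=\Phi^TV\Phi,\quad C=P_\perp V\Phi,\quad H'=P_\perp HP_\perp,\quad V'=P_\perp VP_\perp .$$

The $k$ eigenvalue equations combine to

$$H\Phi=\Phi Z-V\Phi\Gamma . \tag{4.3}$$

Equivalently, $\Phi^TH\Phi=S$ and $P_\perp H\Phi=-C\Gamma$. The block $H'$ is not restricted.

Varying $H$ produces all components of (4.3) except $S-S^T$. In terms of $2\times2$ blocks, the equation $S=S^T$ reads

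$$2y_i=\eta_i\,{\rm tr}\,T_{ii},\qquad G_{ij}Z_j-Z_i^TG_{ij}=T_{ij}\Gamma_j-\Gamma_i^TT_{ij}\quad(i<j). \tag{4.4}$$

The map $G_{ij}\mapsto G_{ij}Z_j-Z_i^TG_{ij}$ has determinant $|z_i-z_j|^2|z_i-\bar z_j|^2$, which is non-zero on $\mathcal D_k$. The same holds for the map on the right-hand side. In both models, the $y_i$ and the $G_{ij}$ can be varied at fixed $T$. This proves the submersion property.

To average over $H$, we write $\Phi=OG^{1/2}$ with $O^TO=1$ and collect the following factors.

* Passing from $H\psi_i$ to $(Hu_i,Hw_i)$ gives $2^{kN}$.
* Passing from $H\Phi$ to $HO$ gives $(\det G)^{-N/2}$.
* The Gaussian density of $P_\perp HO$ at the value prescribed by (4.3) is $(N/2\pi)^{k(N-2k)}\exp(-\frac N2{\rm tr}\,G^{-1}\Gamma^TC^TC\Gamma)$.
* The GOE density of $O^THO$ is $(N/4\pi)^k(N/2\pi)^{k(2k-1)/2}\exp(-\frac N4{\rm tr}(G^{-1}S)^2)$.
* The antisymmetric part of $G^{-1/2}SG^{-1/2}$ gives $(\det G)^{k-1/2}\,\delta(S-S^T)$.

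Together they yield

$$\begin{aligned}R_k^{(N)}=\kappa_N\Big\langle&(\det G)^{k-(N+1)/2}\,\delta(S-S^T)\prod_i|b_i^TTb_i|^2\\ &\times\exp\Big(-\frac N4{\rm tr}(G^{-1}S)^2-\frac N2{\rm tr}\,G^{-1}\Gamma^TC^TC\Gamma\Big)\prod_{\alpha=1}^{2k}D_\alpha\Big\rangle ,\end{aligned} \tag{4.5}$$

where $D_{k+i}=\bar D_i$. The average is over $k$ independent uniform orthonormal pairs, over $H'$, and over $V$ if it is random. The constant is

$$\kappa_N=\Big(\frac{N^{N+1}}{2\pi^3(N-2)!}\Big)^k\Big(\frac{2\pi}N\Big)^{k^2+k/2}\simeq\frac{(2\pi)^{k^2}}{(2\pi^3)^k}\,e^{kN}N^{2k-k^2}. \tag{4.6}$$

It remains to express all $D_\alpha$ in one basis. For any vector $\theta$, adding $\psi\theta^T+\theta\psi^T$ to $H+gV-z$ preserves the triangular form and the middle block. It replaces the two vanishing diagonal entries by $\theta^T\psi$. Hence

$$\det\big(H+gV-z+\psi\theta^T+\theta\psi^T\big)=(\theta^T\psi)^2D . \tag{4.7}$$

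We choose $\theta_\alpha=\Phi G^{-1}\bar b_\alpha$, for which $\theta_\alpha^T\psi_\alpha=1$. We then evaluate the bilinear form on the columns of $\Phi$ and on an orthonormal basis of their complement. By (4.3),

$$D_\alpha=\frac1{\det G}\det\begin{bmatrix}A_\alpha&(g_\alpha-\Gamma)^TC^T\\ C(g_\alpha-\Gamma)&H'+g_\alpha V'-z_\alpha\end{bmatrix}. \tag{4.8}$$

### B. Perturbation of Finite Rank

We replace $z$ by $z/N$ and write the first $M$ rows of $\Phi$ as $Y/\sqrt N$. Then $T$ and $S$ become $T/N$ and $S/N$, now with $T=Y^TvY$.

The matrix $\Phi$ is distributed as a Gaussian matrix conditioned on the diagonal blocks of its Gram matrix. The Wishart density [18] of its last $N-M$ rows therefore gives the joint density of $(G,Y)$ as

$$c_N\det\Big(G-\frac{Y^TY}N\Big)^{(N-M-2k-1)/2},\qquad c_N\simeq\Big(\frac N{2\pi}\Big)^{k^2-k}(2\pi)^{-kM}, \tag{4.9}$$

on the set where the argument of the determinant is positive definite. The asymptotic value of $c_N$ follows by rescaling the $2k(k-1)$ off-diagonal entries of $G$ by $\sqrt N$. The determinant then converges to a standard Gaussian weight and is dominated by a wider one.

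We abbreviate

$$K=YG^{-1/2},\qquad L=vY\Gamma G^{-1/2},\qquad B=(1-KK^T/N)^{1/2}. \tag{4.10}$$

The vectors $P_\perp e_1,\dots,P_\perp e_M$ have the Gram matrix $B^2$. In a suitable orthonormal basis of the complement, we thus have $V'=BvB$ and $C=BvY/\sqrt N$, both supported on the first $M$ coordinates. The law of $H'$ does not depend on this choice of basis.

The powers of $\det G$ and the exponentials in (4.5), (4.8) and (4.9) combine to

$$(\det G)^{-2k-1-M/2}\,(\det B^2)^{(N-M-2k-1)/2}\exp\Big(-\frac12\|BL\|^2-\frac1{4N}{\rm tr}(G^{-1}S)^2\Big), \tag{4.11}$$

where $\|\cdot\|$ is the Hilbert–Schmidt norm. The last two factors converge to $\exp(-\frac12\|K\|^2-\frac12\|L\|^2)$. This is the exponential in (3.6).

Next we use (4.7) with $\theta_\alpha/N$ in place of $\theta_\alpha$, and multiply the first $2k$ rows and columns by $\sqrt N$. This gives

$$D_\alpha=\frac{N^{2-2k}}{\det G}\det\Big(\mathcal M_\alpha+0\oplus\Big(H'-\frac{z_\alpha}N\Big)\Big). \tag{4.12}$$

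Here $\mathcal M_\alpha$ is built from the pair $(BvY,BvB)$ and placed in the upper left corner.

Appendix B proves the following for arbitrary complex symmetric matrices $\mathcal M_\alpha$ of fixed size $2k+l$. Let $H'$ and $V''$ be independent matrices of size $N-2k$ with covariance (2.1). Then

$$\Big\langle\prod_\alpha\det\Big(\mathcal M_\alpha+0\oplus\Big(H'+\frac{\epsilon g_\alpha}{\sqrt N}V''-\frac{z_\alpha}N\Big)\Big)\Big\rangle=d_kN^{2k^2}e^{-kN}\big(F_\epsilon+o(1)\big). \tag{4.13}$$

The error is a polynomial of bounded degree in the entries of the $\mathcal M_\alpha$. Its coefficients tend to zero locally uniformly in $z$ and $g$.

We use (4.13) with $\epsilon=0$ and note that $B\to1$. The remaining constants are as follows.

| Origin | Factor |
|---|---|
| $\kappa_N$ | $(2\pi)^{k^2}(2\pi^3)^{-k}e^{kN}N^{2k-k^2}$ |
| $c_N$, without $(2\pi)^{-kM}$ | $(N/2\pi)^{k^2-k}$ |
| $\delta(S-S^T)$ | $N^{2k^2-k}$ |
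| the factors $b_i^TTb_i$ and the prefactor in (2.3) | $N^{-4k}$ |
| Eq. (4.12) | $N^{4k-4k^2}$ |
| Eq. (4.13) | $d_kN^{2k^2}e^{-kN}$ |

Their product is $d_k/\pi^{2k}$. Thus the integrand converges to that of (3.6). Appendix C justifies the interchange of limit and integration, locally uniformly on $\mathcal D_k$. This proves (3.6).

### C. Perturbation of Full Rank

We replace $z$ by $z/N$ and $g$ by $g/\sqrt N$. The density of $G$ is (4.9) with $M=0$. For given $\Phi$, the three blocks of $V$ are independent:

* $\Phi^TV\Phi=T/\sqrt N$, with $T=G^{1/2}\tau G^{1/2}$;
* the $N-2k$ rows of $C$ are independent centered Gaussian vectors with covariance $G/N$;
* $V'$ has the covariance (2.1).

Again $S$ becomes $S/N$, and the first term in the exponent of (4.5) tends to zero. The second term becomes $-\frac12{\rm tr}\,C\Gamma G^{-1}\Gamma^TC^T$. We absorb it into the Gaussian law of $C$. This produces the factor

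$$\det\Big(1+\frac1NG\Gamma G^{-1}\Gamma^T\Big)^{-(N-2k)/2}\longrightarrow\exp\Big(-\frac12{\rm tr}\,G\Gamma G^{-1}\Gamma^T\Big), \tag{4.14}$$

and changes the covariance of the rows to $(NG^{-1}+\Gamma G^{-1}\Gamma^T)^{-1}\le G/N$. Under the new law, $C^TC$ converges to $G$ in probability. All its moments are bounded uniformly in $N$ and $G$.

The pair $(H',V')$ is orthogonally invariant. We may therefore replace $C$ by $(C^TC)^{1/2}$, supported on the first $2k$ coordinates of the complement. The rescaling that led to (4.12) now leads to (4.13) with $\epsilon=1$, with $V''=V'$, and with $\mathcal M_\alpha$ built from $((C^TC)^{1/2},0)$. After averaging over $C$, the factor $F_1+o(1)$ converges to $F_1(G^{1/2},0)$.

The factors $b_i^TTb_i$ now give $N^{-k}$, and the prefactor in (2.3) is $N^{-3k}$. The table is therefore unchanged. Together with Appendix C, this proves (3.7).

### D. Special Cases

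For $k=1$ we have $G=1$, $d_1=4/3$ and $\delta(S-S^T)=\frac12\delta(y-\frac\eta2{\rm tr}\,T)$. The determinant $D$ equals $\det(H'+gV'-z)$, so the first two rows and columns of each $\mathcal M_\alpha$ drop out.

The matrices $Q$ form a four-dimensional sphere, with $Q_{11}=-Q_{22}=\lambda$ and $|Q_{12}|^2=1-\lambda^2$. The variable $\lambda$ has the density $\frac34(1-\lambda^2)$. The exponent in (3.4) becomes

$$-2y\lambda+\epsilon\,(|g|^2-2\eta^2\lambda^2).$$

Channel $c$ contributes the factor

$$(v_cg+i\lambda)(v_c\bar g-i\lambda)+1-\lambda^2=1+v_c^2|g|^2+2v_c\eta\lambda .$$

With $\xi=Yb_1$, this gives (3.8).

For $v=1$, the variable $r=\sum_c|\xi_c|^2$ has the density $r^{M-1}e^{-r}/(M-1)!$. At fixed $r$, the mean of $|\sum_c\xi_c^2|^2$ is $2r^2/(M+1)$. Setting $r=y/\eta$ yields (3.9).

For full rank, $\frac12{\rm tr}\,\tau$ is a standard Gaussian. It is independent of $b_1^T\tau b_1$, and $\langle|b_1^T\tau b_1|^2\rangle=2$. The exponential in (3.7) equals $e^{-|g|^2}$. Completing the square gives (3.12).

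Finally, let $M=v=1$ and let $k$ be arbitrary. Rotating the $i$th pair of entries of $Y$ amounts to changing the phase of $\psi_i$, which leaves the integrand invariant. Each diagonal constraint in (4.4), integrated with $d^2Y_i/2\pi$, gives $1/2\eta_i$ and sets $|b_i^TTb_i|^2=y_i^2/\eta_i^2$. The off-diagonal constraints give the inverse of the determinants stated after (4.4). This proves (3.13).

For $k=2$, the larger singular value of $G_{12}$ is $|\psi_1^\dagger\psi_2|+|\psi_1^T\psi_2|$. By (4.4),

$$|\psi_1^\dagger\psi_2|=\sqrt{\frac{y_1y_2}{\eta_1\eta_2}}\,\frac{|g_1-\bar g_2|}{|z_1-\bar z_2|},\qquad|\psi_1^T\psi_2|=\sqrt{\frac{y_1y_2}{\eta_1\eta_2}}\,\frac{|g_1-g_2|}{|z_1-z_2|}.$$

Thus $G>0$ is equivalent to (3.14).

## V. Summary and Conclusion

We obtained the local correlation functions of all orders for the exceptional points of GOE pencils, jointly in energy and coupling. The results cover every perturbation of fixed finite rank and the Gaussian perturbation of full rank.

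In both cases the large matrix enters through two objects of fixed size. One is the Gram matrix of the self-orthogonal eigenvectors. The other is a quaternion matrix dual to a product of characteristic polynomials. For equivalent channels we found the law (3.10) of the exceptional couplings. For one channel we found the exclusion condition (3.14).

Our proofs are restricted to Gaussian matrices, to the orthogonal class and to the band center. We expect the same functions, after unfolding, elsewhere in the bulk and for non-Gaussian matrices, but we have not proved this.

## Appendix A: Generic Form of the Exceptional Points

Fix $V$, and consider all quadruples $(H,[\psi],z,g)$ which satisfy (2.2) with $\eta>0$. By (4.3) and (4.4) for $k=1$, they are parametrized by the line $[\psi]$, by $g$, by ${\rm Re}\,z$ and by $H'$. They form a manifold of dimension

$$2(N-2)+3+\tfrac12(N-1)(N-2)=\tfrac12N(N+1).$$

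The critical points of its projection onto $H$ are the zeros of (4.1). By Sard's theorem, for almost every $H$ all solutions have $t=\psi^TV\psi\ne0$ and $D\ne0$. In particular, the algebraic multiplicity is two.

Put $c=(g-\bar g)P_\perp V\bar\psi$. The triangular form shows that a second eigenvector exists only if

$$(g-\bar g)\,\bar t=c^T(H'+gV'-z)^{-1}c .$$

For $t\neq0$ this rational equation in $H'$ is not an identity, because the right-hand side tends to zero along large multiples of the unit matrix. It therefore defines a null set of the manifold, whose projection is again a null set. Hence all exceptional points are almost surely $2\times2$ Jordan blocks.

Now consider a $k$-tuple, and let the range $\mathcal S$ of $\Phi$ have dimension $r\le2k$. By (4.3), the restriction of $H$ to $\mathcal S$ is determined by $\mathcal S$, by $V$, and by a number of further parameters that is bounded in terms of $k$. The subspace $\mathcal S$ and the block of $H$ on its complement together have

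$$r(N-r)+\tfrac12(N-r)(N-r+1)\le\tfrac12N(N+1)$$

parameters. Consequently, an algebraic condition on $(\mathcal S,V)$ whose codimension grows with $N$ has probability zero for large $N$.

For finite rank, we apply this to the condition that $\mathcal S$ meets the range of $V$ non-trivially. Its codimension is $N-M-r+1$. For full rank, we apply it to the condition that $Vx\in\mathcal S$ for some non-zero $x\in\mathcal S$. Its codimension is at least $N-2r+1$. In both cases, almost surely, $x\in\mathcal S$ and $Vx\in\mathcal S$ imply $Vx=0$.

If $\Phi a=0$, then (4.3) gives $\Phi Za=V\Phi\Gamma a$, and hence $\Phi Za=0$. The kernel of $\Phi$ is thus invariant under $Z$. The eigenvalues of $Z$ are simple on $\mathcal D_k$, so a non-trivial complexified kernel would contain some $b_\alpha$. This contradicts $\psi_\alpha\ne0$. Therefore $\Phi$ has rank $2k$.

## Appendix B: Averaged Products of Determinants

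We prove (4.13) by the method of Ref. [15], extended to the additional blocks $\mathcal M_\alpha$ and to correlated Gaussian matrices. Put $n=N-2k$, and let Tr denote the trace in the complex representation.

Write each determinant as a Gaussian integral over two vectors of anticommuting variables. Collect their last $n$ components in an $n\times4k$ matrix $\chi$, and put $\mathcal K=\chi^T\chi$. The matrix $H'$ enters through $\exp(\frac12{\rm tr}\,H'\chi J\chi^T)$. By (2.1), its average is

$$\exp\Big(-\frac1{4N}{\rm Tr}(\mathcal KJ)^2\Big)=\Big\langle\exp\Big(-\frac i2{\rm Tr}\,\sigma\mathcal KJ\Big)\Big\rangle_\sigma . \tag{B1}$$

Here $\sigma$ is a Hermitian quaternion $2k\times2k$ matrix with weight $\exp(-\frac N4{\rm Tr}\,\sigma^2)$.

Including $V''$ multiplies the $(\alpha,\beta)$ term of the quartic form by $1+\epsilon g_\alpha g_\beta/N$. On the right-hand side, this amounts to multiplying $\sigma_{\alpha\beta}$ by the square root of that number. We now integrate out the anticommuting variables. The left-hand side of (4.13) becomes exactly

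$$\Big\langle({\rm qdet}\,\Sigma)^{n-l}\;{\rm qdet}\Big(\bigoplus_\alpha\mathcal M_\alpha+\Sigma\otimes P\Big)\Big\rangle_\sigma, \tag{B2}$$

where

$$\Sigma_{\alpha\beta}=i\sigma_{\alpha\beta}\sqrt{1+\frac{\epsilon g_\alpha g_\beta}N}-\frac{z_\alpha}N\delta_{\alpha\beta}.$$

The eigenvalues $s_1,\dots,s_{2k}$ of $\sigma$ have a density proportional to $\Delta(s)^4e^{-N\sum s_j^2/2}$, with $\Delta$ the Vandermonde determinant. The eigenvectors are Haar distributed and independent of the eigenvalues. Comparing singular values gives

$$|{\rm qdet}\,\Sigma|\le\prod_j\Big(|s_j|+O\Big(\frac{1+|s|}N\Big)\Big).$$

The function $|s|e^{-s^2/2}$ attains its maximum $e^{-1/2}$ only at $s=\pm1$. Up to exponentially small relative errors, only neighborhoods of the points of $\{\pm1\}^{2k}$ therefore contribute.

We use Mehta's integral [16],

$$\int_{\mathbb R^m}\Delta(s)^4e^{-a\sum s_j^2/2}\,d^ms=(2\pi)^{m/2}a^{-m^2+m/2}\prod_{j=1}^m\frac{(2j)!}2 . \tag{B3}$$

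Near a point with $p$ positive entries, Laplace's method gives two such integrals, with $a=2N$ and with $m=p$ and $m=2k-p$. The normalization is (B3) with $a=N$ and $m=2k$. The contribution is thus of order $e^{-kN}N^{2p(2k-p)}$, and $p=k$ dominates.

There are $\binom{2k}k$ dominant points. At each of them, the differences between the two groups of eigenvalues give $2^{4k^2}$, and ${\rm qdet}(i\sigma)$ is positive. These factors combine to $d_kN^{2k^2}e^{-kN}$.

Near the dominant points, $\sigma$ tends to a matrix $Q$ with law $dQ$. Moreover $\Sigma\to iQ$, and

$$\Big(\frac{{\rm qdet}\,\Sigma}{{\rm qdet}(i\sigma)}\Big)^{n-l}\longrightarrow\exp\Big(i\sum_\alpha z_\alpha Q_{\alpha\alpha}+\frac\epsilon2\sum_{\alpha,\beta}g_\alpha g_\beta|Q_{\alpha\beta}|^2\Big),$$

where we used $Q^{-1}=Q$. All estimates are uniform for bounded $z$ and $g$. They apply separately to each coefficient of (B2), viewed as a polynomial in the entries of the $\mathcal M_\alpha$. This proves (4.13).

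## Appendix C: Bounds on the Integrands

The only difficulty in taking the limits is the negative power of $\det G$. Let $(z,g)$ vary in a compact subset of $\mathcal D_k$. Constants $c$ and $p$ may depend on this set, on $k$ and on $v$, but not on $N$.

Let $\Lambda$ denote either $G^{1/2}ZG^{-1/2}$ or $G^{1/2}\Gamma G^{-1/2}$. Its eigenvalues are uniformly separated. Its spectral projectors $G^{1/2}b_\alpha b_\alpha^\dagger G^{-1/2}$ are therefore polynomials of degree $2k-1$ in $\Lambda$, with bounded coefficients. Since $b_\alpha^\dagger Gb_\alpha=1$, their squared norms are $b_\alpha^\dagger G^{-1}b_\alpha$. Summing over $\alpha$, we obtain

$${\rm tr}\,G^{-1}\le c\,(1+\|\Lambda\|)^{4k-2}. \tag{C1}$$

We also have $G\le2k$, because ${\rm tr}\,G=2k$.

**Finite rank.** We solve the off-diagonal constraints (4.4) for $G$. We solve the diagonal constraints for the norms of the $k$ pairs of columns of $Y$. What remains is an integral over a product of $k$ unit spheres, with Jacobians bounded by a polynomial in $\|Y\|\le\sqrt{2k}\,\|K\|$. We set the integrand to zero where no admissible solution exists.

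For $\Lambda=G^{1/2}ZG^{-1/2}$, the constraint $S=S^T$ means $\Lambda-\Lambda^T=K^TL-L^TK$. Hence

$$\|\Lambda\|^2={\rm tr}\,Z^2+\tfrac12\|K^TL-L^TK\|^2 .$$

Put $\mu=\det B^2$. Then $\|BL\|^2\ge\mu\|L\|^2$ and $\mu\le\exp(-\|K\|^2/N)$. By (C1), (4.11) and (4.13), the integrand is at most

$$c\,(1+\|K\|^2+\|L\|^2)^p\,\mu^{(N-M-2k-1)/2}\,e^{-\mu\|L\|^2/2}. \tag{C2}$$

Taking the supremum over $L$ costs at most a factor $c\mu^{-p}$. For large $N$, the expression (C2) is thus bounded by $c(1+\|K\|^2)^pe^{-\|K\|^2/4}$, and hence by a constant.

Furthermore, (C2) tends to zero, uniformly for large $N$, as $\|K\|+\|L\|\to\infty$. By (C1), this covers the approach to singular $G$. It also covers the directions in which a norm fixed by a diagonal constraint diverges. The integrand therefore converges at every point of the spheres, along any convergent sequence of arguments $(z,g)$. Bounded convergence gives (3.6), locally uniformly.

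**Full rank.** We solve (4.4) for the off-diagonal blocks of $T$ and for the traces of its diagonal blocks. The Jacobians are bounded. What remains is the integral over the bounded set of matrices $G$ and over the traceless parts of the $T_{ii}$. The density of $T$ is at most

$$c\,(\det G)^{-k-1/2}\exp\big(-\|T\|^2/16k^2\big).$$

For $\Lambda=G^{1/2}\Gamma G^{-1/2}$, the left-hand side of (4.14) is at most $(1+\|\Lambda\|^2/N)^{-(N-2k)/2}$. For every fixed $p$ and all large $N$, this is bounded by $c(1+\|\Lambda\|^2)^{-p}$. By (C1), it compensates all negative powers of $\det G$.

After the average over $C$, the remaining factors grow at most polynomially in $\|T\|$. Dominated convergence along any convergent sequence of arguments gives (3.7), locally uniformly.
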